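\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Geodesics of the generalized Ebin metric]{A short proof of the geodesic formula on the space of vector-valued one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the formula of Bauer, Klassen, Preston and Su for the geodesics of the generalized Ebin metric. The velocity of any curve of full rank matrices can be recovered from two momenta, associated with left and right multiplication. Along a geodesic, symmetry forces the first to be constant and the second to be affine in time. The formula then follows from the product rule. The argument does not use the explicit geodesic equation, which we obtain afterwards by one differentiation. It also applies to the weighted metric recently introduced by Su.
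\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact orientable $m$-manifold, possibly with boundary, and let $n\geq m$. Bauer, Klassen, Preston and Su \cite{BKPS} equipped the space $\Omega^1_+(M,\RR^n)$ of full-ranked $\RR^n$-valued one-forms with a diffeomorphism-invariant Riemannian metric, the generalized Ebin metric. It is the integral over $M$ of a metric on full rank $n\times m$ matrices. Their main theorem \cite[Theorem~3.6]{BKPS} solves the geodesic initial value problem in closed form: every geodesic is given by
\[
a(t)=f(t)^{1/m}e^{-s(t)\omega_0}a(0)e^{s(t)P_0},
\]
where $f$ is a polynomial of degree at most two, $s$ is a primitive of $1/f$, and $\omega_0,P_0$ are constant matrices. Our purpose is to derive this formula directly from the symmetries of the metric.

\subsection*{Contributions of the article}
The formulas in this article are known, and the contribution is their proof. We obtain the following:
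\begin{enumerate}
\item The geodesic formula, for all $m\leq n$ and all initial conditions, from a single application of Noether's principle; see Lemma~\ref{lem:momenta} and Theorem~\ref{thm:main}.
\item The geodesic equation, the exact time of existence, and the formula on $\Omega^1_+(M,\RR^n)$, as consequences; see Corollaries~\ref{cor:equation} and~\ref{cor:time} and Theorem~\ref{thm:forms}.
\item Su's geodesic formula for the weighted metric \cite{Su}, by the same argument; see Theorem~\ref{thm:weighted}.
\end{enumerate}
The proof explains each ingredient of the formula. Up to normalization, $\omega_0$ is the momentum of the left action of $\operatorname{SO}(n)$, $P_0$ is the momentum of the right action of $\operatorname{SL}(m)$, and $f$ is the volume density. We assume only basic properties of the Levi-Civita connection, existence and uniqueness for ODEs, and the formula for the derivative of a determinant. The results of \cite{BKPS} on curvature, geodesic distance and Riemannian submersions are not treated here.

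\subsection*{Background and motivation}
We describe the earlier proofs first, and then the origin of our tools.

\medskip
\noindent\emph{Connections to the Ebin metric.}
The geodesics of Ebin's metric on the space of Riemannian metrics were found by Freed and Groisser \cite{FG} and by Gil-Medrano and Michor \cite{GM}. The derivation in \cite[Section~3.2 and Appendix~A]{BKPS} extends the method of \cite{FG}. It computes the geodesic equation by varying the energy and rewrites it in terms of $L=a_ta^+$, where $a^+$ is the Moore--Penrose inverse. It next solves a nonlinear system for $\tr L$ and $\tr(L^TL)$, and removes the trace of $L$, which requires differentiating the projection $aa^+$. After a rescaling and a change of time, what remains is a Lax equation. Once this is solved, $a$ is reconstructed from $a_t=La$ by further substitutions. A verification by inserting the answer into the equation for $L$ is also indicated in \cite{BKPS}, but is not written out.

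Cavallucci and Su \cite[Appendix~A]{CS} reformulate the result, relying on \cite{BKPS} for its proof. The most recent treatment we know of, by Su \cite[Section~3.1]{Su}, follows the original route for a weighted metric. Our proof needs neither the explicit geodesic equation, nor the nonlinear system, nor the Lax equation, and it never differentiates $a^+$ or $(a^Ta)^{-1}$.

\medskip
\noindent\emph{Connections to matrix groups and conservation laws.}
Geodesics that are products of two matrix exponentials were found for left-invariant metrics by Mielke \cite{Mielke} on $\operatorname{SL}(n)$, and by Andruchow, Larotonda, Recht and Varela \cite{ALRV} and Martin and Neff \cite{MN} on $\operatorname{GL}(n)$. That a homothetic vector field has a momentum which is affine along geodesics is a classical case of Noether's theorem; see e.g.\ \cite{TP}. The joint use of left and right momenta is familiar from Stiefel manifolds; see Fedorov and Jovanovi\'c \cite{FJ}.

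The symmetries that we use are recorded in \cite[Lemma~3.1]{BKPS}. The first of our two momentum laws also appears in \cite[Appendix~A]{BKPS}, as the constancy of the skew-symmetric part in the Lax equation, and its analogue appears in \cite{ALRV}. The simplification comes from combining it with the second law through the identity \eqref{eq:velocity} below.

\section{Notation}\label{sec:notation}
\subsection{The metric on full rank matrices}
For $1\le m\leq n$ let $M_+(n,m)$ be the open set of matrices of rank $m$ in $\RR^{n\times m}$. We write $a^+=(a^Ta)^{-1}a^T$, and $I$ denotes the $m\times m$ identity matrix. The metric of \cite{BKPS} is
\begin{equation}\label{eq:metric}
\langle u,v\rangle_a=\rho\,\tr\big(u(a^Ta)^{-1}v^T\big),\qquad \rho=\sqrt{\det(a^Ta)}.
\end{equation}
Let $z\in\operatorname{O}(n)$ and $c\in\operatorname{GL}(m)$. Replacing $a,u,v$ by $zac,zuc,zvc$ turns $a^Ta$ into $c^T(a^Ta)c$. This leaves the trace unchanged and multiplies $\rho$ by $|\det c|$, so
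\begin{equation}\label{eq:symmetry}
\langle zuc,zvc\rangle_{zac}=|\det c|\,\langle u,v\rangle_a .
\end{equation}

\subsection{Quantities along a curve}
For a smooth curve $a(t)$ in $M_+(n,m)$ with velocity $a_t$ we set
\begin{align*}
L&=a_ta^+, & \omega&=L^T-L, & \delta&=\tr(L^TL),\\
Q&=(a^Ta)^{-1}a_t^Ta, & \tau&=\tr L=\tr Q, & P&=Q-\tfrac{\tau}{m}I.
\end{align*}
A subscript $0$ denotes the value at $t=0$. Since $LL^T=a_t(a^Ta)^{-1}a_t^T$, the squared speed of the curve is $\rho\delta$. Since $La=a_t$ and $L^Ta=aQ$, its velocity is
\begin{equation}\label{eq:velocity}
a_t=-\omega a+aQ .
\end{equation}
Finally, differentiating the determinant gives
\begin{equation}\label{eq:volume}
\rho_t=\tfrac12\rho\,\tr\big((a^Ta)^{-1}(a_t^Ta+a^Ta_t)\big)=\rho\tau .
\end{equation}

\section{Geodesics in the space of full rank $n\times m$-matrices}
By \eqref{eq:velocity}, a curve is determined by its starting point together with $\omega$ and $Q$. We now show that for a geodesic these two matrices can be read off from the symmetry \eqref{eq:symmetry}.

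\subsection{The Two Momenta}
\begin{lem}\label{lem:momenta}
Along a geodesic of the metric \eqref{eq:metric} we have $\rho\delta=\rho_0\delta_0$ and
\begin{equation}\label{eq:momenta}
(\rho\omega)_t=0,\qquad (\rho Q)_t=\tfrac12\rho_0\delta_0\,I .
\end{equation}
\end{lem}
\begin{proof}
The first claim says that geodesics have constant speed. For $X\in\mathfrak{so}(n)$ and $Y\in\RR^{m\times m}$ consider the curves $a^\eps=e^{\eps X}ae^{\eps Y}$, with variation field $K=Xa+aY$. By \eqref{eq:symmetry} their squared speed is $e^{\eps\tr Y}\rho_0\delta_0$. The Levi-Civita connection is metric and torsion-free, and $\nabla_ta_t=0$. Hence
\[
\frac{d}{dt}\langle K,a_t\rangle_a=\langle\nabla_tK,a_t\rangle_a
=\frac12\,\frac{\partial}{\partial\eps}\Big|_{\eps=0}\langle a^\eps_t,a^\eps_t\rangle_{a^\eps}
=\frac12\rho_0\delta_0\tr Y .
\]
On the other hand, \eqref{eq:metric} and the skew-symmetry of $X$ give
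\[
\langle K,a_t\rangle_a=\rho\tr(XL^T)+\rho\tr(YQ)=\tfrac12\tr(X\rho\omega)+\tr(Y\rho Q).
\]
Now $X$ and $Y$ are arbitrary, $\omega$ is skew-symmetric, and the trace pairing is non-degenerate on $\mathfrak{so}(n)$ and on $\RR^{m\times m}$. Comparing the two displays yields \eqref{eq:momenta}.
\end{proof}

\subsection{The Geodesic Formula}
We can now prove the main theorem, which is \cite[Theorem~3.6]{BKPS}.

\begin{thm}\label{thm:main}
For any $a_0\in M_+(n,m)$ and any initial velocity $a_t(0)\in\RR^{n\times m}$, the geodesic of the metric \eqref{eq:metric} is
\begin{equation}\label{eq:formula}
a(t)=f(t)^{1/m}e^{-s(t)\omega_0}a_0e^{s(t)P_0},
\end{equation}
where
\[
f(t)=\frac{m\delta_0}{4}t^2+\tau_0t+1,\qquad s(t)=\int_0^t\frac{d\sigma}{f(\sigma)} .
\]
Its maximal interval of existence is the component $J$ of $\{f>0\}$ containing $0$.
\end{thm}
\begin{proof}
We split the second equation of \eqref{eq:momenta} into its trace and its traceless part. By \eqref{eq:volume} the trace reads $\rho_{tt}=\frac m2\rho_0\delta_0$, and $\rho_t(0)=\rho_0\tau_0$. Thus $\rho=\rho_0f$; in particular, the geodesic can only be defined at times in $J$. The traceless part says that $\rho P$ is constant, as is $\rho\omega$. Therefore
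\[
\omega=s_t\,\omega_0,\qquad P=s_t\,P_0 .
\]
The product rule, \eqref{eq:volume} and \eqref{eq:velocity} now give
\begin{equation}\label{eq:product}
\big(\rho^{-1/m}e^{s\omega_0}a\,e^{-sP_0}\big)_t
=\rho^{-1/m}e^{s\omega_0}\big(a_t+\omega a-aP-\tfrac\tau m a\big)e^{-sP_0}=0 .
\end{equation}
So the differentiated matrix keeps its initial value $\rho_0^{-1/m}a_0$, which is \eqref{eq:formula}.

The right side of \eqref{eq:formula} is a smooth curve in $M_+(n,m)$ on all of $J$. If the maximal interval had an endpoint in $J$, then $(a,a_t)$ would converge there in the tangent bundle, and the geodesic could be continued.
\end{proof}

\subsection{The Geodesic Equation and Incompleteness}
In \cite{BKPS} the formula is stated as the solution of an explicit differential equation \cite[Theorem~3.4]{BKPS}. We recover this form of the statement as well.

\begin{cor}\label{cor:equation}
A curve in $M_+(n,m)$ is a geodesic if and only if
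\begin{equation}\label{eq:ode}
\begin{aligned}
a_{tt}={}&a_t(a^Ta)^{-1}a_t^Ta+a_t(a^Ta)^{-1}a^Ta_t-a(a^Ta)^{-1}a_t^Ta_t\\
&+\tfrac12\tr\big(a_t(a^Ta)^{-1}a_t^T\big)a-\tr\big(a_t(a^Ta)^{-1}a^T\big)a_t .
\end{aligned}
\end{equation}
Hence \eqref{eq:formula} is the unique solution of \eqref{eq:ode} with the given initial conditions.
\end{cor}
\begin{proof}
Along a geodesic, differentiate $\rho a_t=-(\rho\omega)a+a(\rho Q)$ using Lemma~\ref{lem:momenta} and \eqref{eq:volume}, and divide by $\rho$. The result is
\[
a_{tt}=a_tQ+La_t-L^Ta_t+\tfrac12\delta a-\tau a_t,
\]
which is \eqref{eq:ode} term by term. Conversely, by uniqueness for ODEs, a solution of \eqref{eq:ode} agrees near each time with the geodesic having the same position and velocity at that time.
\end{proof}

The next statement contains \cite[Corollary~3.7]{BKPS}.

\begin{cor}\label{cor:time}
If $a_t(0)$ is not a multiple of $a_0$, the geodesic exists for all $t\in\RR$. If $a_t(0)=ca_0$ with $c\in\RR$, it is $a(t)=(1+\frac{cm}{2}t)^{2/m}a_0$, defined as long as $1+\frac{cm}2t>0$. In particular, for $c<0$ it tends to the zero matrix as $t\to\frac{2}{m|c|}$.
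\end{cor}
\begin{proof}
We have $\langle a_t(0),a_0\rangle_{a_0}=\rho_0\tau_0$ and $\langle a_0,a_0\rangle_{a_0}=m\rho_0$. In the first case the Cauchy--Schwarz inequality is strict and gives $\tau_0^2<m\delta_0$, so $f$ has no real zero. In the second case $\omega_0=0$, $P_0=0$ and $f(t)=(1+\frac{cm}2t)^2$.
\end{proof}

\section{The generalized Ebin metric}
We now pass from matrices to one-forms by the pointwise reduction of \cite[Theorem~4.7]{BKPS}. The space $\Omega^1_+(M,\RR^n)$ consists of the smooth one-forms $\alpha$ for which every $\alpha(x)\colon T_xM\to\RR^n$ is injective. Fix a volume form $\mu$ on $M$. A basis of $T_xM$ of unit volume identifies these injective maps with $M_+(n,m)$, and by \eqref{eq:symmetry} the metric \eqref{eq:metric} does not depend on the choice of such a basis. The generalized Ebin metric is
\[
G_\alpha(\zeta,\eta)=\int_M\langle\zeta(x),\eta(x)\rangle_{\alpha(x)}\,\mu .
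\]
Its geodesics are the smooth paths which, on every compact time interval, are critical for the energy $\frac12\int G_\alpha(\alpha_t,\alpha_t)\,dt$ with fixed endpoints.

\begin{thm}\label{thm:forms}
Let $\alpha_0\in\Omega^1_+(M,\RR^n)$ and $\zeta\in\Omega^1(M,\RR^n)$. There is a unique geodesic with $\alpha(0)=\alpha_0$ and $\alpha_t(0)=\zeta$, and it is given at each $x\in M$ by \eqref{eq:formula}. Its maximal forward interval of existence is $[0,T)$, where
\[
T=\inf\Big\{\tfrac{2}{m|c|}\;:\;c<0,\ \zeta(x)=c\,\alpha_0(x)\text{ for some }x\in M\Big\}\in(0,\infty].
\]
\end{thm}
\begin{proof}
Let $\nabla$ be the Levi-Civita connection of \eqref{eq:metric}, applied at each $x$ separately. Differentiating under the integral, the first variation of the energy in a direction $\eta$ that vanishes at the endpoints is $-\int G_\alpha(\nabla_t\alpha_t,\eta)\,dt$. Taking $\eta=\chi(t)\nabla_t\alpha_t$ with cutoff functions $\chi\geq0$, we see that $\alpha$ is a geodesic if and only if each curve $t\mapsto\alpha(t)(x)$ is one.

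The right side of \eqref{eq:formula} is smooth in $(t,x)$ as long as $f$ stays positive. By Theorem~\ref{thm:main} and Corollary~\ref{cor:time}, this is the case on $[0,T)\times M$, and the pointwise geodesics cannot all be continued beyond $T$. Finally, $\zeta(x)=c\,\alpha_0(x)$ implies $mc=\tau_0(x)$. Since $\tau_0$ is bounded on $M$, we have $T>0$.
\end{proof}

Choosing $\zeta=-\alpha_0$ gives $T=2/m$. Thus $\Omega^1_+(M,\RR^n)$ is geodesically incomplete whenever it is non-empty.

\section{An application: The weighted generalized Ebin metric}
For $\lambda>0$, Su \cite{Su} studies the metric
\begin{equation}\label{eq:weighted}
\big\langle(u,y),(v,z)\big\rangle_{(a,r)}=V\big(\tr(u(a^Ta)^{-1}v^T)+\lambda yz\big),\qquad V=e^{-r}\rho,
\end{equation}
on $M_+(n,m)\times\RR$. The additional variable comes with an additional symmetry, so our argument also gives \cite[Theorem~3.4]{Su}. For a curve $(a,r)$ we keep the notation of Section~\ref{sec:notation} and put $\hat\tau=\tau-r_t$ and $\hat\delta=\delta+\lambda r_t^2$.

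\begin{thm}\label{thm:weighted}
The geodesics of the metric \eqref{eq:weighted} are given by
\[
a=\big(\hat fe^{r-r_0}\big)^{1/m}e^{-\hat s\omega_0}a_0e^{\hat sP_0},\qquad
r=r_0+r_t(0)\,\hat s+\frac{\hat\tau_0\hat s-\log\hat f}{1+m\lambda},
\]
where
\[
\hat f(t)=\frac{(1+m\lambda)\hat\delta_0}{4\lambda}t^2+\hat\tau_0t+1,\qquad \hat s(t)=\int_0^t\frac{d\sigma}{\hat f(\sigma)} .
\]
\end{thm}
\begin{proof}
For $X\in\mathfrak{so}(n)$, $Y\in\RR^{m\times m}$ and $y\in\RR$, the map $(a,r)\mapsto(e^{\eps X}ae^{\eps Y},r+\eps y)$ multiplies the metric by $e^{\eps(\tr Y-y)}$. The inner product of its variation field with the velocity is $\frac12\tr(XV\omega)+\tr(YVQ)+\lambda yVr_t$, and the squared speed of a geodesic is $V_0\hat\delta_0$. The proof of Lemma~\ref{lem:momenta} therefore gives
\[
(V\omega)_t=0,\qquad (VQ)_t=\tfrac12V_0\hat\delta_0\,I,\qquad (Vr_t)_t=-\tfrac1{2\lambda}V_0\hat\delta_0 .
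\]
By \eqref{eq:volume} we have $V_t=V\tau-Vr_t$. Hence $V_{tt}=\frac{1+m\lambda}{2\lambda}V_0\hat\delta_0$ and $V=V_0\hat f$. It follows that $\omega=\hat s_t\omega_0$ and $P=\hat s_tP_0$, so \eqref{eq:product} holds with $\hat s$ in place of $s$. As $\rho/\rho_0=\hat fe^{r-r_0}$, this is the formula for $a$.

The same equations show that $V_t+(1+m\lambda)Vr_t$ is constant, equal to $V_0\big(\hat\tau_0+(1+m\lambda)r_t(0)\big)$. Dividing by $V$ and integrating gives the formula for $r$.
\end{proof}

\end{document}
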